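\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,fullpage}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Random orders and the metric Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a half-page proof of the metric Ramsey theorem of Mendel and
Naor: for $\e\in(0,1)$, an $n$-point metric space always contains $n^{1-\e}$
points which form an ultrametric up to distortion $O(1/\e)$. We associate with
each linear order on the space $k$ explicit subsets, all of ultrametric
distortion at most $2ek$. When the order is random, the events that a given
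point lies in these subsets are independent, and they all occur exactly when
that point comes first. Their probabilities therefore multiply to $1/n$, and the
theorem follows from the AM--GM inequality. The proof has no recursion and never
estimates the size of a ball. We also use it to recover Ramsey partitions and
the exponent of Naor and Tao.
\end{abstract}

\section{Introduction}

Dvoretzky's theorem finds an almost Euclidean subspace of large dimension in
every high-dimensional normed space. Its counterpart for metric spaces, the
{\em metric Ramsey problem}, was raised by Bourgain, Figiel and
Milman~\cite{BFM86}: how many points of an arbitrary $n$-point metric space can
one keep, if they are to embed into Hilbert space with a prescribed distortion?
The known solutions produce subsets that are close to ultrametrics, which are
isometric to subsets of Hilbert space. (A metric $\rho$ is an {\em ultrametric}
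if $\rho(x,y)\le\max\{\rho(x,z),\rho(z,y)\}$ for all $x,y,z$. We call $(Y,d)$
{\em $D$-equivalent to an ultrametric} if some ultrametric $\rho$ on $Y$
satisfies $d\le\rho\le Dd$.)

Bartal, Linial, Mendel and Naor~\cite{BLMN05} found subsets of size $n^{1-\e}$
with distortion $O(\e^{-1}\log(2/\e))$, and showed that distortion of order
$1/\e$ cannot be avoided. Mendel and Naor~\cite[Theorem~1.1]{MN07} removed the
logarithm by proving the following statement, with $128$ in place of $11$. Our
purpose is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
For every $\e\in(0,1)$, every $n$-point metric space $(X,d)$ has a subset of at
least $n^{1-\e}$ points which is $\frac{11}{\e}$-equivalent to an ultrametric.
\end{theorem}

The earlier proofs are of two kinds. The probabilistic ones begin
with~\cite{MN07}, which applies the random partition of Calinescu, Karloff and
Rabani~\cite{CKR04} at every scale and proves a padding inequality for it. Naor
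and Tao~\cite{NT12} shortened the argument and obtained distortion $2e/\e$. They
iterate a weighted fragmentation lemma, arrive at a product of ratios of volumes
of balls, and estimate its average over random radii. Blelloch, Gu and
Sun~\cite{BGS17} showed that one random permutation can serve all the scales, as
it does in the tree embedding of Fakcharoenphol, Rao and Talwar~\cite{FRT04}.
The deterministic proofs begin with Bartal's~\cite{Bar21}, the shortest earlier
proof that we know of; see~\cite{ACEFN20} for a variant and~\cite{Men26} for a
recent application to ultrametric skeletons. Bartal picks a center of extremal
local growth, grows a ball around it, discards a shell, and recurses. His
analysis rests on a strengthened induction hypothesis, which tracks the heaviest
ball in each piece.

Our proof is of the first kind, and is closest to~\cite{NT12}
and~\cite{BGS17}. From~\cite{NT12} we take the rule for keeping a point: at a
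geometric sequence of radii, the first random point to fall in a slightly
enlarged ball around it must fall in the ball itself. As in~\cite{BGS17}, we use
a single random order and split the scales into classes. What we add is that,
with these choices, both halves of the argument become almost immediate. In
Section~\ref{sec:orders} we read the ultrametric directly off the order, without
constructing any partitions. In Section~\ref{sec:random} we replace the volume
estimates by an exact identity, which comes from recognizing the intersection of
$k$ independent events as the event that a given point comes first. These two
sections contain the entire proof and rely on no outside result other than the
AM--GM inequality. We claim no improvement on the best known bounds.

\bigskip

\noindent{\bf Further consequences.} The brevity does not come at the price of
weaker conclusions. Section~\ref{sec:partitions} shows that the same subsets
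give Ramsey partitions, the geometric tool behind the data structures
of~\cite{MN07}. Appendix~\ref{app:NT} shows that a change of parameters gives
the exact bound of~\cite{NT12}, which covers every distortion larger than $2$.

\section{From linear orders to ultrametrics}\label{sec:orders}

Let $(X,d)$ be an $n$-point metric space, and write $B(x,r)$ for the closed ball
of radius $r$ around $x$. Fix an integer $k\ge1$; all congruences are modulo
$k$. For $j\in\mathbb Z$ put $r_j=(1+1/k)^j$, so that
$$
r_{j+1}-r_j=r_j/k\qquad\text{and}\qquad r_{j+k}\le e\,r_j .
$$
Given a linear order on $X$, let $c_j(x)$ be the first point of $B(x,r_j)$.
Since $X$ is finite,
\begin{equation}\label{eq:ends}
c_j(x)=x\ \text{ for $j$ small enough},\qquad
c_j(x)=\text{the first point of $X$}\ \text{ for $j$ large enough}.
\end{equation}
For $t\in\{1,\ldots,k\}$ define
$$
Y_t=\left\{x\in X:\ c_j(x)=c_{j+1}(x)\ \text{ for all } j\equiv t\right\}.
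$$
These sets have small distortion whatever the order is.

\begin{lemma}\label{lem:ultra}
Each $Y_t$ is $2ek$-equivalent to an ultrametric.
\end{lemma}

\begin{proof}
For distinct $x,y\in Y_t$, let $j$ be the largest integer with $j\equiv t$ and
$c_j(x)\ne c_j(y)$, which exists by~\eqref{eq:ends}. Set $\rho(x,y)=2er_j$. For
any $z$, the point $c_j(z)$ differs from $c_j(x)$ or from $c_j(y)$, so $\rho$ is
an ultrametric. Since $c_{j+k}(x)=c_{j+k}(y)$, we have
$d(x,y)\le 2r_{j+k}\le\rho(x,y)$. For the reverse bound, assume by symmetry that
$c_j(y)$ precedes $c_j(x)=c_{j+1}(x)$. Then $c_j(y)$ lies in $B(y,r_j)$ but not
in $B(x,r_{j+1})$, and hence $d(x,y)>r_{j+1}-r_j=\rho(x,y)/(2ek)$.
\end{proof}

\section{Choosing the order at random}\label{sec:random}

From now on the order is uniformly distributed among the $n!$ linear orders on
$X$.

\begin{lemma}\label{lem:product}
For every $x\in X$,
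$$
\prod_{t=1}^k\Pr[x\in Y_t]=\frac1n .
$$
\end{lemma}

\begin{proof}
Let $E_j$ be the event $c_j(x)=c_{j+1}(x)$, namely that the first point of
$B(x,r_{j+1})$ lies in $B(x,r_j)$. Permuting the points of $B(x,r_j)$ among the
positions they occupy does not affect $E_j$. So $E_j$ is independent of the
order induced on $B(x,r_j)$, and that order determines every $E_i$ with $i<j$.
Thus the events $E_j$, all but finitely many of which are certain, are mutually
independent. Hence so are the $k$ events $\{x\in Y_t\}=\bigcap_{j\equiv t}E_j$.
By~\eqref{eq:ends}, all $k$ of them occur if and only if $x$ is the first point
of $X$, which has probability $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lceil1/\e\rceil\le2/\e$. By Lemma~\ref{lem:product} and the AM--GM
inequality, for every $x\in X$,
\begin{equation}\label{eq:amgm}
\frac1k\sum_{t=1}^k\Pr[x\in Y_t]\ge n^{-1/k}.
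\end{equation}
Summing over $x$, we find an order and an index $t$ with
$|Y_t|\ge n^{1-1/k}\ge n^{1-\e}$. By Lemma~\ref{lem:ultra}, the distortion of
$Y_t$ is at most $2ek\le4e/\e<11/\e$.
\end{proof}

\begin{remark}
The independence of the $E_j$ is a form of R\'enyi's theorem on the records of a
random permutation~\cite{Ren62}, and the points $c_j(x)$ belong to Cohen's
least-element list of $x$~\cite{Coh97}. The nearest precursor of
\eqref{eq:amgm} is in~\cite[Section~5]{BGS17}. There the potential records are
distributed among $k$ buckets, and a random bucket is shown to contain no record
with probability at least $\delta n^{-1/(k(1-\delta))}$, for a parameter
$\delta\in(0,1)$. Lemma~\ref{lem:product} shortens that step and removes both of
its losses. Since $\Pr[E_j]=|B(x,r_j)|/|B(x,r_{j+1})|$, the lemma also explains
the telescoping products of~\cite{MN07,NT12}. Taking a product over residue
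classes of levels is a device used for trees in~\cite{BLMN05}.
\end{remark}

\section{Application to Ramsey partitions}\label{sec:partitions}

For data structures one wants an ultrametric on the whole of $X$ which is
accurate as soon as one of the two points lies in the chosen subset. To get it,
we use the radii halfway between $r_j$ and $r_{j+1}$.

\begin{lemma}\label{lem:all}
Let $D=2e(2k+1)$. For every order and every $t$ there is an ultrametric
$\widetilde\rho\ge d$ on $X$ such that $\widetilde\rho(x,y)\le D\,d(x,y)$ for all
$x\in Y_t$ and $y\in X$.
\end{lemma}

\begin{proof}
Put $s_j=r_j+\frac{r_j}{2k}$, and let $c_j'(x)$ be the first point of
$B(x,s_j)$. For distinct $x,y\in X$, let $j\equiv t$ be the largest index with
$c_j'(x)\ne c_j'(y)$, and set $\widetilde\rho(x,y)=2es_j$. As in
Lemma~\ref{lem:ultra}, this is an ultrametric and $\widetilde\rho\ge d$.

Suppose that $x\in Y_t$ and $d(x,y)\le\frac{r_j}{2k}$. Then each of $B(x,s_j)$
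and $B(y,s_j)$ contains $B(x,r_j)$ and is contained in $B(x,r_{j+1})$. The last
two balls have the same first point, so $c_j'(x)=c_j'(y)$, contrary to the
choice of $j$. Therefore $d(x,y)>\frac{r_j}{2k}=\widetilde\rho(x,y)/D$.
\end{proof}

In the terminology of~\cite{MN07}, a {\em partition tree} is a sequence of
successively finer partitions $\mathscr P_0=\{X\},\mathscr P_1,\ldots$ of $X$, in
which the parts of $\mathscr P_i$ have diameter at most
$\Delta_i=8^{-i}\diam(X)$. We write $\mathscr P_i(x)$ for the part containing
$x$. Up to the constants, the next statement is~\cite[Theorem~3.2]{MN07}.

\begin{theorem}\label{thm:partitions}
For every integer $k\ge1$ there is a random partition tree of $X$ such that, for
each $x\in X$,
$$
\Pr\left[B\left(x,\frac{\Delta_i}{2e(2k+1)}\right)\subseteq\mathscr P_i(x)
\ \text{ for all } i\right]\ge n^{-1/k}.
$$
\end{theorem}

\begin{proof}
Choose the order and $t$ uniformly and independently. For $i\ge1$, let
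$\mathscr P_i$ consist of the classes of the equivalence relation
$\widetilde\rho(x,y)\le\Delta_i$. By Lemma~\ref{lem:all} this is a partition
tree, and the required inclusions hold whenever $x\in Y_t$. Now
apply~\eqref{eq:amgm}.
\end{proof}

\section{Concluding Remarks}

The theorem of~\cite{Bar21} allows weights $w:X\to(0,\infty)$, and so does our
proof. Order the points by the ringing times of independent exponential clocks
with rates $w(x)$. By memorylessness, the earliest ringing time in $B(x,r_j)$ is
independent of the order induced on that ball. The event $E_j$ depends only on
this time and on the clocks outside the ball, so the $E_j$ remain independent.
The product in Lemma~\ref{lem:product} becomes $w(x)/W$, where
$W=\sum_{y\in X}w(y)$. The AM--GM inequality then yields an order and an index
$t$ with $\sum_{x\in Y_t}w(x)^{1-1/k}\ge W^{1-1/k}$.

Unlike~\cite{Bar21}, our argument is not deterministic. It also does not address
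the question of Naor and Tao about the best asymptotic constant in
Theorem~\ref{thm:main}. They showed that their fragmentation method, with radii
chosen without regard to the space, cannot go below $2e$. Our radii are chosen
in that way too, and we arrive at the same constant.

\appendix
\section*{Appendix}

\section{The exponent of Naor and Tao}\label{app:NT}

Intersecting several consecutive sets $Y_t$ removes the loss caused by rounding
$1/\e$ to an integer. Nothing above depends on this refinement.

\begin{prop}\label{prop:NT}
For every $\e\in(0,1)$ and $\lambda>1$, every $n$-point metric space has a subset
of at least $n^{1-\e}$ points which is $\frac{2\lambda}{\lambda^\e-1}$-equivalent
to an ultrametric.
\end{prop}

The choice $\lambda=e$ gives distortion at most $2e/\e$. The choice
$\lambda=(1-\e)^{-1/\e}$ gives a subset of size at least $n^\theta$, where
$\theta=1-\e$, with the distortion $D$ determined by
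$2/D=(1-\theta)\theta^{\theta/(1-\theta)}$. This is~\cite[Theorem~1.2]{NT12}.

\begin{proof}[Proof of Proposition~\ref{prop:NT}]
Suppose first that $\e=a/k$ for integers $1\le a<k$. Define $c_j$ and $Y_t$ using
the radii $r_j=\lambda^{j/k}$. The proof of Lemma~\ref{lem:product} is unchanged:
the $k$ events $\{x\in Y_t\}$ are independent, and their probabilities multiply
to $1/n$. Put
$$
Z_t=Y_t\cap Y_{t+1}\cap\cdots\cap Y_{t+a-1},
$$
with indices modulo $k$. Each $Y_s$ appears in exactly $a$ of these
intersections, so $\prod_{t=1}^k\Pr[x\in Z_t]=n^{-a}$. By the AM--GM inequality,
$|Z_t|\ge n^{1-a/k}$ for some order and some $t$.

Every $x\in Z_t$ satisfies $c_j(x)=c_{j+a}(x)$ for all $j\equiv t$. We may
therefore repeat the proof of Lemma~\ref{lem:ultra} with $r_{j+a}$ in place of
$r_{j+1}$. For distinct $x,y\in Z_t$, and $j$ as in that proof, it gives
$$
(\lambda^\e-1)r_j=r_{j+a}-r_j<d(x,y)\le2r_{j+k}=2\lambda r_j ,
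$$
so $\rho(x,y)=2\lambda r_j$ is the required ultrametric.

For irrational $\e$, apply this to rationals $\e_m$ increasing to $\e$. Along a
subsequence the resulting subset is constant and the ultrametrics on it
converge. Their limit is an ultrametric $\rho$ with
$d\le\rho\le\frac{2\lambda}{\lambda^\e-1}\,d$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ACEFN20}
I.~Abraham, S.~Chechik, M.~Elkin, A.~Filtser, and O.~Neiman.
\newblock Ramsey spanning trees and their applications.
\newblock {\em ACM Trans. Algorithms}, 16(2), 2020. arXiv:1707.08769.

\bibitem{Bar21}
Y.~Bartal.
\newblock Advances in metric {R}amsey theory and its applications.
\newblock arXiv:2104.03484, 2021. Preliminary version written in 2006.

\bibitem{BLMN05}
Y.~Bartal, N.~Linial, M.~Mendel, and A.~Naor.
\newblock On metric {R}amsey-type phenomena.
\newblock {\em Ann. of Math. (2)}, 162(2):643--709, 2005.

\bibitem{BGS17}
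G.~E. Blelloch, Y.~Gu, and Y.~Sun.
\newblock Efficient construction of probabilistic tree embeddings.
\newblock In {\em Proc. ICALP}, 2017. arXiv:1605.04651.

\bibitem{BFM86}
J.~Bourgain, T.~Figiel, and V.~Milman.
\newblock On {H}ilbertian subsets of finite metric spaces.
\newblock {\em Israel J. Math.}, 55(2):147--152, 1986.

\bibitem{CKR04}
G.~Calinescu, H.~Karloff, and Y.~Rabani.
\newblock Approximation algorithms for the 0-extension problem.
\newblock {\em SIAM J. Comput.}, 34(2):358--372, 2004/05.

\bibitem{Coh97}
E.~Cohen.
\newblock Size-estimation framework with applications to transitive closure and
reachability.
\newblock {\em J. Comput. System Sci.}, 55(3):441--453, 1997.

\bibitem{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
\newblock A tight bound on approximating arbitrary metrics by tree metrics.
\newblock {\em J. Comput. System Sci.}, 69(3):485--497, 2004.

\bibitem{Men26}
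M.~Mendel.
\newblock Regular ultrametric skeletons.
\newblock arXiv:2607.18525, 2026.

\bibitem{MN07}
M.~Mendel and A.~Naor.
\newblock Ramsey partitions and proximity data structures.
\newblock {\em J. Eur. Math. Soc.}, 9(2):253--275, 2007. arXiv:cs/0511084.

\bibitem{NT12}
A.~Naor and T.~Tao.
\newblock Scale-oblivious metric fragmentation and the nonlinear {D}voretzky
theorem.
\newblock {\em Israel J. Math.}, 192:489--504, 2012. arXiv:1003.4013.

\bibitem{Ren62}
A.~R\'enyi.
\newblock Th\'eorie des \'el\'ements saillants d'une suite d'observations.
\newblock {\em Ann. Fac. Sci. Univ. Clermont-Ferrand}, 8:7--13, 1962.

\end{thebibliography}

\end{document}
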